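# Optimal flow through the disordered lattice: capacities, convex costs and a sharp tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traffic is routed between all pairs of vertices of a cube or torus of side $N$ in $\mathbb Z^d$. Edge $e$ charges $\Phi_e(s)$ for volume $s$, where the $\Phi_e$ are i.i.d. convex functions that may take the value $\infty$. We prove that the rescaled minimum cost obeys a law of large numbers if and only if $\mathbb P(\Phi_e(s)>s^{-d})=o(s^{1/2})$ as $s\downarrow0$. For $d=2$ there is no other hypothesis; for $d\ge3$ one critical percolation case is excluded. This settles Aldous's conjectures on random capacities and on uncapacitated quadratic costs.

## 1. Introduction

Suppose each vertex of a lattice cube of side $N$ sends volume $\rho N^{-d-1}$ to every vertex. A typical edge then carries volume of order $\rho$. If costs and capacities vary randomly from edge to edge, one expects the minimum cost per vertex to converge.

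Aldous [2] proved this for the two-dimensional torus with cost $\sum_e c(e)f^2(e)$, bounded i.i.d. factors $c(e)$, and a constant bound $B<\infty$ on the volumes $f(e)$. He left open the following questions.

- With i.i.d. capacities on the square, is there a critical intensity for the existence of a feasible flow, and does the minimum cost converge below it? This is the motivating problem of [2, Section 1].
- Can the bound $B$ be removed [2, Conjecture 23]?
- For which unbounded $c(e)$ is there a finite limit, and when is the limit zero [2, Section 5, comments 4 and 2]?

We prove one theorem for general convex costs and deduce answers, treating the last question about zero limits for $B=\infty$. The tail condition in the theorem is necessary as well as sufficient.

We know of no later work on these questions. The closest result is the homogenization theorem of Gladbach, Maas and Portinale [13]. It concerns finitely many commodities and Lipschitz costs of linear growth, so it covers neither capacities nor quadratic costs. All-pairs flows with random capacities have been studied on the complete graph [3] and the hypercube [18]. Continuum models of congestion, and their derivation from nonrandom networks, appear in [7, 14]. For unbounded convex integrands in continuum homogenization see [10].

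*Plan of paper.* Section 2 gives notation and results. Sections 3 and 4 prove the upper and lower bounds. Section 5 treats the two models of [2], and Section 6 discusses what remains open.

## 2. Results and notation

### 2.1. *Methodology*

Following [2], we get the lower bound from local weak limits and convexity. We do not use concentration of the minimum cost, which was the obstacle to hard capacities in [2]. Instead we group the sources into finitely many commodities and describe local behaviour by stationary divergence-free currents, as is usual in homogenization [15]. The main work is to make corrections that respect arbitrarily small capacities, and to control edges that carry very large volume.

### 2.2. *General notation*

Fix $d\ge2$ and let $V_N=\{0,\dots,N-1\}^d$. Write $(x,i)$ for the edge from $x$ to $x+\mathbf e_i$. The graph $G_N$ on $V_N$ is either the cube or the torus; on the torus, addition is modulo $N$. Correspondingly $D$ is $[0,1]^d$ or $\mathbb R^d/\mathbb Z^d$. The critical probability for bond percolation on $\mathbb Z^d$ is $p_c$. "W.h.p." means with probability tending to 1 as $N\to\infty$.

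A *cost function* is a convex, lower semicontinuous $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$. The *environment* is an i.i.d. family $(\Phi_e)$ of cost functions on the edges of $\mathbb Z^d$, inherited by $G_N$ through the labels $(x,i)$. Put
$$r_e=\lim_{s\to\infty}\Phi_e(s)/s\in[0,\infty].$$

A *path-flow* is a finite measure on paths. Its *volume* $f(e)$ is the integral of the number of traversals of $e$ in either direction. A *uniform flow of intensity $\rho$* gives mass $\rho N^{-d-1}$ to the paths from $x$ to $y$, for every $x,y\in V_N$. Define
$$\Gamma_N(\rho)=N^{-d}\min\Big\{\sum_e\Phi_e(f(e)):\ f\text{ is the volume of a uniform flow of intensity }\rho\Big\}.$$
Erasing loops reduces volume, so the minimum is attained on self-avoiding paths.

A *current* is a real function $j(x,i)$ on edges, with divergence $\operatorname{div}j(x)=\sum_i[j(x,i)-j(x-\mathbf e_i,i)]$. A path-flow has a net current, bounded in absolute value by its volume. Conversely, a current on a finite graph decomposes without cancellation into cycles and paths from vertices of positive divergence to vertices of negative divergence.

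### 2.3. *The main theorem*

The two hypotheses are
$$\mathbb P\big(\Phi_e(s)>s^{-d}\big)=o(s^{1/2})\quad\text{as }s\downarrow0,\tag{T}$$
$$d=2\quad\text{or}\quad\mathbb P(r_e<\infty)\ne p_c.\tag{P}$$
Condition (P) holds in every dimension if capacities are finite or costs are superlinear, since then $r_e=\infty$.

**THEOREM 1.** *Let $G_N$ be the cube or the torus.*

(a) *Under* (T) *and* (P) *there is a convex function $g:[0,\infty)\to[0,\infty]$, with $\rho_0:=\sup\{\rho:g(\rho)<\infty\}>0$, such that*
$$\Gamma_N(\rho)\to g(\rho)\quad\text{in probability, for every }\rho\ne\rho_0.$$

(b) *If* (T) *fails, then $\limsup_N\mathbb P(\Gamma_N(\rho)>A)>0$ for all $\rho>0$ and $A<\infty$. In particular there is no finite constant limit.*

For the first application let the pairs $(\operatorname{cap}(e),\operatorname{cost}(e))\in[0,\infty)^2$ be i.i.d. Let $\Phi_e(s)=\operatorname{cost}(e)s$ for $s\le\operatorname{cap}(e)$, and $\Phi_e(s)=\infty$ otherwise. A flow is *feasible* if $f\le\operatorname{cap}$.

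**THEOREM 2.** *Let $G_N$ be the cube or the torus, in any dimension $d\ge2$.*

(a) *If $\mathbb P(\operatorname{cap}(e)<s)=o(s^{1/2})$, there is $\rho_*\in(0,\infty)$ such that w.h.p. a feasible uniform flow exists when $\rho<\rho_*$, and w.h.p. none exists when $\rho>\rho_*$. If the condition fails, there is no $\rho>0$ for which one exists w.h.p.*

(b) *Suppose also that $\operatorname{cap}(e)$ is bounded and $\mathbb P(\operatorname{cost}(e)>t)=o(t^{-1/(2d+2)})$ as $t\to\infty$. Then $\Gamma_N(\rho)$ converges in probability to a finite constant for every $\rho<\rho_*$.*

For the second application take the torus with $d=2$, i.i.d. factors $c(e)\in[0,\infty)$, and $B\in(\frac14,\infty]$. Let $\Phi_e(s)=c(e)s^2$ for $s\le B$, and $\Phi_e(s)=\infty$ otherwise. Then $\Gamma_N(1)$ is the quantity $N^{-2}\operatorname{cost}_{(N)}(\mathbf c,B)$ of [2].

**THEOREM 3.** *In this model:*

(a) *$\Gamma_N(1)$ converges in probability to a finite constant $\gamma(B)$ if and only if $\mathbb P(c>t)=o(t^{-1/8})$.*

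(b) *If $\mathbb E\min(c_1,\dots,c_4)<\infty$ for independent copies $c_i$ of $c$, the convergence holds in $L^1$. Otherwise $\mathbb E\Gamma_N(1)=\infty$ for all $N\ge3$.*

(c) *Under the condition in* (a), *$\gamma(\infty)=0$ if and only if $\mathbb P(c=0)\ge\frac12$.*

(d) *If $\mathbb Ec<\infty$, then $\gamma(B)\to\gamma(\infty)$ as $B\to\infty$. If $c$ is bounded, then also $M^{-2}c_{M,\infty}\to\gamma(\infty)$, where $c_{M,B}$ is the subsquare quantity* [2, (10)].

Parts (b) and (d) prove Conjecture 23 of [2].

### 2.4. *Stationary currents: notation*

Given $k\ge1$, divide $D$ into $m=k^d$ equal half-open cubes $D_a$. The *$k$-cells* of $V_N$ are the sets $A_a=\{x:x/N\in D_a\}$. Put
$$\sigma_a=1_{D_a}-k^{-d},\qquad \sigma^N_a=1_{A_a}-N^{-d}|A_a|.$$
For a family $j=(j_1,\dots,j_m)$ of currents write $|j(e)|=\sum_a|j_a(e)|$. In a uniform flow, the net current $j_a$ of the paths starting in $A_a$ satisfies
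$$\operatorname{div}j_a=\rho\sigma_a^N/N,\tag{1}$$
and $|j|\le f$.

A *stationary current* is an integrable, divergence-free current on $\mathbb Z^d$ that is a translation-equivariant function of the environment. For $q\in(\mathbb R^d)^m$ let
$$h_0(q)=\inf\Big\{\sum_{i}\mathbb E\,\Phi_{(0,i)}(|j(0,i)|):\ j_a\text{ stationary currents},\ \mathbb Ej_a(0,i)=q_{a,i}\Big\}.$$
This function is convex and even, and $h_0(0)=0$. Let $h$ be its lower semicontinuous hull, and let $h^*(\xi)=\sup_q[\xi\cdot q-h_0(q)]\ge0$.

A field $J:D\to(\mathbb R^d)^m$ is *admissible* if it is smooth and, on the cube, vanishes near the boundary. Set
$$g_k(\rho)=\lim_{\zeta\downarrow0}\ \inf\Big\{\int_Dh(J):\ J\text{ admissible},\ \sum_a\|\operatorname{div}J_a-\rho\sigma_a\|_{L^1}\le\zeta\Big\}.$$
Each $g_k$ is convex and nonnegative, with $g_k(0)=0$.

**THEOREM 4.** *The limit in Theorem* 1(a) *is $g=\sup_kg_k$.*

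### 2.5. *Outline of proof*

For the upper bound we patch stationary currents together to follow a field $J$. We correct the divergence, and mix the traffic within each cell to make the flow uniform. These corrections add little volume, and (T) says that the weakest edges can bear it.

For the lower bound we divide edges into light and heavy according to their volume. Light edges are described by a local weak limit. Heavy edges are compared with first passage percolation, and this is where (P) is needed.

## 3. Constructing global flows

Throughout, $L=\lceil\log^2N\rceil$, and $N$ is large in terms of all fixed parameters.

### 3.1. *Sparse sets and cuts*

Two edges are *linked* if they are sides of a common unit square. A set of edges is *linked* if it is connected under this relation. For $0<\delta\le\frac12$, a set $\mathcal X$ of edges is *$\delta$-sparse* if $|S\cap\mathcal X|\le\delta|S|$ for every linked set $S$ with $|S|\ge L$.

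Fix a $\frac12$-sparse set $\mathcal B$. Call its edges *bad* and the others *good*. For bad $e$, let $n_e<L$ be the size of its linked component in $\mathcal B$. A function $v\ge0$ on edges is *$(\eta,K)$-small* if
$$v(e)\le\eta\ \text{ on good edges},\qquad v(e)\le Kn_e^2/N\ \text{ on bad edges}.$$

At most $C^n$ linked sets of size $n$ contain a given edge. A union bound therefore shows the following.

**(S)** A Bernoulli set of edges of small enough density, depending on $\delta$ and $d$, is $\delta$-sparse with probability $1-O(N^de^{-L})$. The sizes of its linked components have exponential tails, uniformly in $N$.

A *bond* of a connected graph is a minimal nonempty cut, that is, the set of edges between two complementary connected vertex sets. A *box* is a subgraph of $G_N$ that is a product of paths. By the edge-isoperimetric inequality for the grid [5],
$$\text{the smaller side of a bond }S\text{ of }G_N\text{ has at most }C|S|^{d/(d-1)}\le C|S|^2\text{ vertices}.\tag{2}$$
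The next proof is the cycle-space argument of Timár [19].

**LEMMA 5.** *Let $S$ be a bond of $G_N$ or of a box. If $|S|\ge L$, then $|S\cap\mathcal X|\le\delta|S|$ for every $\delta$-sparse $\mathcal X$. If $|S|<L$, then $S$ is linked. In particular, if all edges of $S$ are bad, then $S$ is linked and $|S|\le n_e<L$ for $e\in S$.*

*Proof.* A linked component $S'$ of $S$ meets every unit square in an even number of edges. The cycle space of a box is generated by unit squares. That of the torus is generated by unit squares and any one straight loop in each direction. If $|S'|<N^{d-1}$, these loops can be chosen to miss $S'$.

So in a box, or on the torus if $|S'|<N^{d-1}$, the set $S'$ meets every cycle evenly. It is then a cut, and equals $S$ by minimality. Thus either $S$ is linked or each of its components has at least $N^{d-1}\ge L$ edges. The assertions follow. ∎

### 3.2. *Mixing within cells*

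The use of disjoint crossings as highways is taken from [11].

**LEMMA 6.** *There is $C_0=C_0(d)$ with the following property. For fixed $k$ and large $N$, some path-flow sends mass $1/N$ from each vertex uniformly over its $k$-cell, and has a volume $v_k$ that is $(C_0/k,C_0)$-small.*

*Proof. Step 1: highways.* For each direction $i$, partition each cell into tubes that run its full length in direction $i$ and have all other sides between $L$ and $2L$. Consider a tube made of $n\ge L$ lines. A minimal edge set separating its end faces is a bond of the tube with at least $n$ edges. By Lemma 5, at least $n/2$ of these are good. Menger's theorem gives at least $n/2$ edge-disjoint good paths between the end faces. Call them highways.

For $x,y$ in one cell, let $x=z_0,z_1,\dots,z_d=y$ be obtained by changing one coordinate at a time. To go from $z_{i-1}$ to $z_i$, choose uniformly a highway of the direction-$i$ tube containing both. Walk to it by a shortest path in the cross-section of $z_{i-1}$, follow it to the cross-section of $z_i$, and take a shortest path to $z_i$.

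For each $i$, the point $z_i$ has mass $1/N$ at each vertex. A tube has length at most $2N/k$, so it is used by mass at most $2n/k$, and each of its highways by mass at most $4/k$. The walks in cross-sections put volume $O(L^d/N)$ on any edge. So good edges carry $4d/k+O(L^d/N)$ and bad edges carry $O(L^d/N)$.

*Step 2: bad edges.* Let $G'$ consist of the good edges and a minimal set of bad edges making the graph connected. Let $e$ be bad, and let $H$ be the box of vertices within sup-distance $2L$ of one end of $e$. We claim that the ends of $e$ are joined in $G'\cap H$.

If not, some bond $S$ of $H$ contains $e$ and no edge of $G'$. By Lemma 5, $S$ is linked and $|S|<L$. Every unit square of $G_N$ meeting $S$ therefore lies in $H$, and so meets $S$ evenly. As in Lemma 5, $S$ is a cut of $G_N$. This contradicts the connectedness of $G'$.

Replace each traversal of a bad edge by such a local self-avoiding path. This adds $O(L^{2d}/N)$ to any volume. Then erase loops.

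A bad edge $e$ of $G'$ is a bridge of $G'$, and its two sides define a bond of $G_N$ whose edges are all bad. By Lemma 5 and (2), the smaller side has at most $Cn_e^2$ vertices. A self-avoiding path in $G'$ uses $e$ only if it starts or ends on that side. So $e$ carries at most $2Cn_e^2/N$. ∎

**LEMMA 7.** (a) *Let $\alpha:V_N\to[-K,K]$ have sum zero, and let its averages over $k$-cells lie in $[-\zeta,\zeta]$. Then there is a current $j$ with $\operatorname{div}j=\alpha/N$ and $|j|\le Kv_k+\zeta v_1$.*

(b) *If currents $j_1,\dots,j_m$ satisfy* (1), *there is a uniform flow of intensity $\rho$ with volume at most $|j|+\rho v_k$.*

*Proof.* (a) In Lemma 6, weight the paths from $x$ by $\alpha(x)$. The net current has divergence $(\alpha-\bar\alpha)/N$, where $\bar\alpha$ is the cell average. Repeat with $\bar\alpha$ and $k=1$.

(b) Decompose $j_a$ into paths, and add paths of length zero with mass $\rho|A_a|N^{-d-1}$ at each vertex of $A_a$. The result has mass $\rho/N$ starting at each vertex of $A_a$, and its endpoints are uniform on $V_N$. Precede it by $\rho$ times the flow of Lemma 6, choosing each continuation independently of the source. ∎

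### 3.3. *Absorbing small volumes*

Assume (T). Define $b_e=\max\{s\in[0,1]:\Phi_e(s)\le s^{-d}\}$. Then $\mathbb P(b_e<s)=o(s^{1/2})$, and convexity gives
$$\Phi_e(s)\le s\,b_e^{-d-1}\qquad(s\le b_e).\tag{3}$$
Fix $b_0\in(0,1]$ so small that (S) applies with $\delta=\frac12$ to $\mathcal B=\{e:b_e<b_0\}$. This is the bad set from now on, unless stated otherwise.

We use disjoint detours as Cox and Durrett did [9]. For $e=(x,i)$ let $d_e$ be the number of coordinates of $x$ in $[1,N-3]$; on the torus let $d_e=d$. There are $O(N^{d'})$ edges with $d_e=d'$. The ends of $e$ are joined in $G_N$ by $\max(2d_e,1)$ edge-disjoint paths of length at most 9, which we call its *detours*. They are chosen from the following:

- the edge $e$ itself;
- two paths of length 3 for each direction $l\ne i$ with $x_l\in[1,N-3]$;
- if $x_i\in[1,N-3]$, one path of length 9, leaving and returning parallel to $e$.

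**LEMMA 8.** *Assume* (T). *Fix $\theta\in(0,1)$, $K<\infty$ and $0<\eta\le(1-\theta)b_0/2$. W.h.p. the following holds. Whenever a uniform flow of intensity $\rho$ has volume at most $f+v$, with $f\ge0$ and $v$ $(\eta,K)$-small,*
$$\Gamma_N(\theta\rho)\le N^{-d}\sum_e\Phi_e(f(e))+2d\eta b_0^{-d-1}.$$

*Proof.* Let $\pi_e$ be the detour of $e$ that maximizes $\hat b_e=\min_{e'\in\pi_e}b_{e'}$. Given $\mathcal B$, the $b_e$ are independent, and $\mathbb P(b_e<s\mid\mathcal B)=o(s^{1/2})$ uniformly. Since the detours are disjoint,
$$\mathbb P(\hat b_e<s\mid\mathcal B)\le s^{d_e}\psi(s)\qquad(s>0),\tag{4}$$
where $\psi$ is nonrandom and bounded, and $\psi(0+)=0$.

On each bad edge $e$, divert volume $v(e)$ along $\pi_e$, or all the traffic if there is less. The new volume is at most $f+y$, where
$$y(e')=\eta1_{\{e'\text{ good}\}}+\sum_{e\text{ bad}:\ e'\in\pi_e}v(e).$$
For $e'\in\pi_e$ the last sum is at most $W_e/N$, where $W_e$ is $K$ times the sum of $n_{e''}^2$ over bad edges $e''$ within distance 20 of $e$. The variable $W_e$ is determined by $\mathcal B$, and by (S) each of its moments is bounded uniformly in $e$ and $N$.

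Put $W_e'=1+2W_e/(1-\theta)$. By (4),
$$\sum_e\mathbb P(\hat b_e<W_e'/N)\le\sum_eN^{-d_e}\,\mathbb E\big[(W_e')^{d_e}\psi(W_e'/N)\big]\to0.$$
So w.h.p. $\hat b_e\ge W_e'/N\ge1/N$ for all $e$, and then $y(e')\le(1-\theta)b_{e'}$ for all $e'$. Convexity and (3) give
$$\Phi_{e'}\big(\theta f(e')+\theta y(e')\big)\le\Phi_{e'}(f(e'))+y(e')b_{e'}^{-d-1}.$$
The normalized sum of the last terms is at most
$$d\eta b_0^{-d-1}+9KN^{-d-1}\sum_{e\text{ bad}}n_e^2\,\hat b_e^{-d-1}.$$
By (4) again,
$$\mathbb E\big[\hat b_e^{-d-1};\ \hat b_e\ge1/N\mid\mathcal B\big]\le1+(d+1)\int_{1/N}^1s^{d_e-d-2}\psi(s)\,ds=o(N^{d+1-d_e}).$$
Hence the second term tends to zero in probability. ∎

### 3.4. *The upper bound*

**PROPOSITION 9.** *Assume* (T). *Given $\rho,\varepsilon>0$ and $\theta\in(0,1)$, there are $k$ and $\zeta>0$, depending on the law of the environment only through $b_0$, with the following property. For each admissible $J$ with $\sum_a\|\operatorname{div}J_a-\rho\sigma_a\|_{L^1}\le\zeta$, w.h.p.*
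$$\Gamma_N(\theta\rho)\le\int_Dh(J)+\varepsilon.$$

*Proof.* Choose $\eta$ as in Lemma 8, with $2d\eta b_0^{-d-1}\le\varepsilon/2$. Then choose $k$, $k'$ and $\zeta$ in turn so that, with $m=k^d$,
$$C_0\rho/k\le\eta/3,\qquad mC_0\big(\rho/k'+3\zeta(2k')^d\big)\le\eta/3.\tag{5}$$
We may assume $\int h(J)<\infty$.

*Step 1: patching.* The domain of $h$ is convex and symmetric, and $J$ takes values in its closure. So for $\lambda<1$ the range of $\lambda J$ is a compact subset of the relative interior of the domain. There $h=h_0$ is continuous, and also $h(\lambda J)\le h(J)$.

Take $\lambda$ close to 1. Let $\phi_z$ be the multilinear hat functions of a fine grid in $D$, and put $q_z=\lambda J(z)$. If the grid is fine enough, $\sum_z\phi_zq_z$ has divergence within $2\zeta$ of $\rho\sigma$ in $L^1$, and
$$\sum_zh_0(q_z)\int_D\phi_z<\int_Dh(J)+\varepsilon/4.$$
Choose nearly optimal families $j^z$ of stationary currents with mean $q_z$, taking $j^z=0$ if $q_z=0$. On the torus, evaluate $j^z$ after identifying a neighbourhood of the support of $\phi_z(\cdot/N)$ with a box of $\mathbb Z^d$ and completing the environment independently. Put
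$$j(x,i)=\sum_z\phi_z(x/N)\,j^z(x,i).$$
On the cube this vanishes near the boundary. By convexity and the ergodic theorem, w.h.p.
$$N^{-d}\sum_e\Phi_e(|j(e)|)\le\int_Dh(J)+\varepsilon/2.\tag{6}$$

*Step 2: the divergence.* Since $\operatorname{div}j^z=0$,
$$N\operatorname{div}j(x)=\sum_{z,i}N\Big[\phi_z\Big(\frac xN\Big)-\phi_z\Big(\frac{x-\mathbf e_i}N\Big)\Big]j^z(x-\mathbf e_i,i).$$
The coefficients are bounded, and they converge to $\partial_i\phi_z$ off the grid hyperplanes. Write $j^z$ as the sum of $q_z$, a bounded centred stationary field, and a stationary field of very small $L^1$ norm. The ergodic theorem then gives
$$N\operatorname{div}j_a=\rho\sigma_a^N+\alpha_a+\beta_a,$$
with the following properties. The function $\alpha_a$ is bounded by a constant, and its averages over the cells of any fixed partition tend to zero in probability. After moving its overall average into $\beta_a$, it has sum zero. Finally $N^{-d}\sum_x|\beta_a(x)|\le3\zeta$ w.h.p.

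Apply Lemma 7(a) with sufficiently many cells. W.h.p. it removes all the $\alpha_a$, at the price of adding an $(\eta/3,K)$-small function to $|j|$. Here and below $K$ is some constant independent of $N$.

*Step 3: deleting paths.* The function $\beta_a$ has sum zero but need not be bounded. Add a vertex $*$, with current $\beta_a(x)/N$ from $*$ to each $x$. The enlarged current has divergence $\rho\sigma_a^N/N$ on $V_N$ and zero at $*$. Decompose it, and delete the cycles and the paths through $*$. Those paths have total mass at most $\sum_x|\beta_a(x)|/(2N)$.

What remains is a current on $G_N$, no larger in absolute value than before. Its divergence is $(\rho\sigma_a^N-\tau_a)/N$, where
$$|\tau_a|\le\rho,\qquad\sum_x\tau_a(x)=0,\qquad N^{-d}\sum_x|\tau_a(x)|\le3\zeta.$$
The averages of $\tau_a$ over $k'$-cells are at most $3\zeta(2k')^d$ in absolute value. So by (5), Lemma 7(a) restores (1) for all $a$ with a further $(\eta/3,K)$-small addition.

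*Step 4.* Lemma 7(b) and (5) now give a uniform flow of intensity $\rho$. Its volume is at most the original $|j|$ plus an $(\eta,K)$-small function. Lemma 8 and (6) finish the proof. ∎

## 4. The lower bound

### 4.1. *Facts from first passage percolation*

Let $t=(t_e)$ be i.i.d. in $[0,\infty]$. Write $t(\pi)$ for the passage time of a path, $|\pi|$ for its length, and $T(x,y)$ for the infimum of $t(\pi)$ over paths from $x$ to $y$. We use the following results.

**(F1)** [9, 16] For bounded $t$ there is a seminorm $\mu_t$ with $T(0,x)-\mu_t(x)=o(|x|)$ a.s. and $\mathbb ET(0,x)\ge\mu_t(x)$.

**(F2)** [16, Proposition 5.8] If $\mathbb P(t_e=0)<p_c$, there is $a_0>0$ such that the probability of a self-avoiding path from 0 with $|\pi|\ge n$ and $t(\pi)<a_0n$ decays exponentially in $n$.

**(F3)** [8] and [12, Theorem 1.2] Suppose $\mathbb P(t_e\le K)>p_c$ for some finite $K$. Let $\tilde y$ be the point nearest to $y$ in the infinite cluster of edges with $t_e\le K$, with ties broken equivariantly. Then $n^{-1}\mathbb ET(\tilde0,\widetilde{nx})\to\mu_t(x)$ for $x\in\mathbb Z^d$, where $\mu_t$ is a seminorm agreeing with (F1) for bounded $t$. It vanishes identically if $\mathbb P(t_e=0)\ge p_c$. It is continuous under weak convergence of laws on $[0,\infty]$ that satisfy $\mathbb P(t_e<\infty)>p_c$.

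**(F4)** [1, Theorem 1.3 and Appendix] In critical bond percolation on $\mathbb Z^2$, for each fixed $A$, the probability that $[-3R,3R]^2$ contains an open path of diameter at least $R$ with at most $AR$ edges tends to zero as $R\to\infty$.

We also use the BK inequality [4]. Finally, a concave 1-Lipschitz function $F$ of independent $[0,1]$-valued variables satisfies $\mathbb P(F<\mathbb EF-s)\le e^{-s^2/2}$ [6, Theorem 6.10].

### 4.2. *Two lemmas on paths*

Given $\varepsilon$ and $R$, call a self-avoiding path with $R$ edges and displacement $\Delta$ *fast* if its passage time is less than $\mu_t(\Delta)-\varepsilon R$.

**LEMMA 10.** *Let $t$ be bounded, let $\varepsilon>0$, and let $R$ be large enough. Almost surely, for all large $N$, every self-avoiding path $\pi$ in $G_N$ satisfies:*

(a) *$t(\pi)\ge a_0(|\pi|-L)$, provided $\mathbb P(t_e=0)<p_c$;*

(b) *when $\pi$ is cut into consecutive pieces of $R$ edges and a remainder, at most $\varepsilon|\pi|/R+L$ pieces are fast.*

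*Proof.* Balls of radius $RL$ in $G_N$ embed in $\mathbb Z^d$. For (a), apply (F2) and Borel–Cantelli to paths of $L$ edges.

For (b), fix two endpoints with difference $\Delta$. The least passage time of a self-avoiding $R$-edge path between them is a concave $\sqrt R$-Lipschitz function of $t$, with mean at least $\mu_t(\Delta)$. So a fast path joins them with probability at most $e^{-cR}$, where $c>0$ does not depend on $R$.

Now sum over the endpoints of $L$ consecutive pieces and over the set of fast ones. By the BK inequality, the probability that some self-avoiding path of $L$ pieces has at least $\varepsilon L$ fast pieces is at most
$$N^d\big(2(2R+1)^de^{-c\varepsilon R}\big)^L.$$
For large $R$ this is summable in $N$. ∎

**LEMMA 11.** *Let $d=2$ and $\mathbb P(t_e=0)<\frac12\le\mathbb P(t_e=\infty)$. Then $\inf_{|x|=1}\mu_{t\wedge K}(x)\to\infty$ as $K\to\infty$.*

*Proof.* Call $e$ open if $t_e<\infty$. Fix $A$. Cut a self-avoiding path $\pi$ from 0 to $x$ into pieces, each ending when it reaches sup-distance $R$ from its start. Consider the first $n=\lfloor|x|_\infty/R\rfloor$ pieces. Call a piece *short* if it is open and has at most $AR$ edges.

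Tile the plane by squares of side $R$. By (F4), the probability $p_R$ that a short piece starts in a given square tends to zero. There are at most $9^n$ sequences of starting squares. By the BK inequality, the probability that some path has at least $n/2$ short pieces is at most $18^np_R^{n/2}$. Fix $R$ making this summable.

Then almost surely, for all large $x$ and all $\pi$, at least $n/2$ pieces are not short. Applying (F2) to $t\wedge1$, for $K\ge\max(1,a_0AR)$ we get
$$2(t\wedge K)(\pi)\ge a_0|\pi|+K\,\#\{\text{closed edges of }\pi\}\ge a_0ARn/2.$$
So $\mu_{t\wedge K}(x)\ge a_0A|x|_\infty/4$, and $A$ was arbitrary. ∎

### 4.3. *The price of large volumes*

Put $t^u_e=\min(u,\Phi_e(u)/u)$. These weights are bounded, they increase to $r_e$ as $u\to\infty$, and
$$\Phi_e(s)\ge t_e^us\qquad(s\ge u).\tag{7}$$
Let $\mu=\lim_{u\to\infty}\mu_{t^u}$, which may be infinite.

**LEMMA 12.** *Assume* (T) *and* (P).

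(a) *If $\mathbb P(r_e=0)\ge p_c$, then $h\equiv0$.*

(b) *If $\mathbb P(r_e=0)<p_c$ and $h^*(\xi)<\infty$, then $\xi_a\cdot x\le\mu(x)$ for all $a$ and all $x\in\mathbb R^d$.*

*Proof.* Let $p=\mathbb P(r_e<\infty)$. There are four cases.

*Case 1: $p<p_c$.* Fix $p'\in(p,p_c)$. For each $K$ we have $\mathbb P(t_e^u<K)\le p'$ when $u$ is large. So $\mu$ is at least $K$ times the time constant of $\{0,1\}$-valued weights that vanish with probability $p'$. By (F2), $\mu(x)=\infty$ for $x\ne0$.

*Case 2: $p>p_c$.* By (F3), $\mu=\mu_r$. Fix $x\in\mathbb Z^d$ and use the weights $r_e+\varepsilon$. For each $y\in\mathbb Z^d$, send current $1/n$ along an equivariantly chosen geodesic from $\tilde y$ to $\widetilde{y+nx}$. Call the sum $j$. By translation invariance,
$$\sum_i\mathbb E\big[(r_{(0,i)}+\varepsilon)|j(0,i)|\big]\le n^{-1}\mathbb ET(\tilde0,\widetilde{nx}),$$
so $j$ is integrable. Each vertex starts as many geodesics as it ends, so $\operatorname{div}j=0$. The mean of $j$ is $n^{-1}\mathbb E[\widetilde{nx}-\tilde0]=x$.

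Use $\Phi_e(s)\le r_es$, and let $n\to\infty$ and then $\varepsilon\to0$. We find $h_0(q)\le\lambda\mu(x)$ whenever $\lambda>0$, $q_a=\lambda x$, and the other components of $q$ vanish. Hence $\lambda\xi_a\cdot x\le h^*(\xi)+\lambda\mu(x)$, and letting $\lambda\to\infty$ gives (b). If $\mathbb P(r_e=0)\ge p_c$, then $\mu=0$, and convexity gives (a).

*Case 3: $d=2$, $p=\frac12$ and $\mathbb P(r_e=0)<\frac12$.* By continuity in (F3), $\mu\ge\mu_{r\wedge K}$ for every $K$. So $\mu(x)=\infty$ for $x\neq0$, by Lemma 11.

*Case 4: $d=2$ and $p=\mathbb P(r_e=0)=\frac12$.* Fix $0<\eta\le b_0/m$. Give the edge dual to $e$ the weight
$$t=\infty\ \text{ if }r_e=0,\qquad t=0\ \text{ if }b_e<b_0,\qquad t=\eta\ \text{ otherwise}.$$
The first two cases are disjoint, because $r_e=0$ means $\Phi_e\equiv0$. Also $\mathbb P(b_e<b_0)<\frac12$ for our small $b_0$, so Lemma 11 applies.

Given $y\in\mathbb R^2$, choose $K$ with $\mu_{t\wedge K}(x)\ge2|y||x|$ for all $x$. As in [17], define
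$$\chi(x)=\inf_z\,[T(x,z)+y\cdot z]$$
on the dual lattice, using the weights $t\wedge K$. This is finite by (F1). Its increments are bounded by $t\wedge K$. They have mean $y$, because $\chi(x)-y\cdot x$ is stationary.

Rotating the gradient of $\chi$ through a right angle gives a stationary current with arbitrary prescribed mean. It vanishes where $b_e<b_0$, and is at most $\eta$ in absolute value where $r_e>0$. By (3), $h_0(q)\le2m\eta b_0^{-3}$ for every $q$. Let $\eta\to0$. ∎

### 4.4. *Completing the lower bound*

**PROPOSITION 13.** *Assume* (T) *and* (P). *For each $k$ and $\rho$, almost surely $\liminf_N\Gamma_N(\rho)\ge g_k(\rho)$.*

*Proof.* If $h\equiv0$, then $g_k=0$, since $\rho\sigma_a$ is an $L^1$ limit of divergences of admissible fields. By Lemma 12 we may therefore assume $\mathbb P(r_e=0)<p_c$.

Fix an environment in which the ergodic theorem holds, and in which Lemma 10 holds for the weights $t^u$, for all integers $u$ and rational $\varepsilon$. Pass to a subsequence along which $\Gamma_N(\rho)$ tends to its lower limit $\ell$, which we may assume finite. Let $\nu_N$ be optimal flows on self-avoiding paths, with volumes $f_N$ and currents $j_N$ as in (1). Extend these by zero to all other edges.

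*Step 1: compactness.* For large $u$ we have $\mathbb P(t_e^u=0)<p_c$. By (7), $t_e^uf_N(e)\le\Phi_e(f_N(e))+u^2$. Since $\nu_N$ has mass $\rho N^{d-1}$, Lemma 10(a) gives
$$\sup_NN^{-d}\sum_ef_N(e)<\infty.\tag{8}$$
So along a further subsequence,
$$N^{-d}\sum_x\big(j_N(x,i)\big)_{i\le d}\,\delta_{x/N}\to J,\qquad N^{-d}\sum_{x,i}\Phi_{(x,i)}(f_N(x,i))\,\delta_{x/N}\to\Lambda$$
weakly as measures on $D$, with $\Lambda(D)=\ell$. By (1), $\operatorname{div}J=\rho\sigma$ as distributions on the torus, or on $\mathbb R^d$ after extension by zero.

We claim that for smooth $\phi\ge0$ and all $\xi$ with $h^*(\xi)<\infty$,
$$\int\phi\,\xi\cdot dJ-\int\phi\,d\Lambda\le h^*(\xi)\int_D\phi.\tag{9}$$
We may normalize so that $\int_D\phi=1$. For $e=(x,i)$ write $\phi(e)=\phi(x/N)$ and $\xi\cdot j(e)=\sum_a\xi_{a,i}j_a(e)$. The left side of (9) is the limit of
$$N^{-d}\sum_e\phi(e)\big[\xi\cdot j_N(e)-\Phi_e(f_N(e))\big].\tag{10}$$
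Given $w$, call $e$ *light* if $f_N(e)<w$, and *heavy* otherwise.

*Step 2: light edges.* Regard cost functions as nondecreasing left-continuous maps into $[0,\infty]$, with the topology of convergence at continuity points. This space is compact and metrizable, and $(\Phi,s)\mapsto\Phi(s)$ is lower semicontinuous on it.

View $(\Phi,j_N,f_N)$ from a vertex $x\in V_N$ chosen with probability proportional to $\phi(x/N)$. By (8) these laws are tight. Pass to a subsequential limit $(\Phi,j,f)$. Its law is translation invariant, and by the ergodic theorem $\Phi$ has the original i.i.d. law. Moreover $\operatorname{div}j=0$, $|j|\le f$, and $f$ is integrable.

Take $w$ not an atom of any $f(0,i)$. The upper limit of the light part of (10) is at most
$$\sum_i\mathbb E\big[\xi\cdot j(0,i)-\Phi_{(0,i)}(f(0,i));\ f(0,i)<w\big].$$
As $w\to\infty$, this tends to $\xi\cdot q-\sum_i\mathbb E\Phi_{(0,i)}(f(0,i))$, where $q$ is the mean of $j$. The conditional expectation of $j$ given $\Phi$ is a family of stationary currents with mean $q$. By Jensen's inequality the limit is at most $\xi\cdot q-h_0(q)\le h^*(\xi)$.

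*Step 3: heavy edges.* Fix $\varepsilon>0$. By Lemma 12(b) and compactness of the unit sphere, there is an integer $u$ such that $t=t^u$ satisfies
$$\xi_a\cdot x\le\mu_t(x)+\varepsilon|x|_1\qquad\text{for all }a,x.$$
Take $R$ as in Lemma 10, and $w\ge u$. By (7), the heavy part of (10) is at most
$$N^{-d}\int\sum_{e\in\pi,\ e\text{ heavy}}\phi(e)\,[\xi_{a(\pi)}\cdot\Delta_e-t_e]\ \nu_N(d\pi).$$
Here $a(\pi)$ is the cell in which $\pi$ starts, and $\Delta_e$ is its step across $e$.

Cut each path into pieces of $R$ edges. By (8), the pieces have total mass $O(N^d/R)$. On each piece $\phi$ varies by $O(R/N)$, and such variations contribute $o(1)$ in all. Below, $C$ does not depend on $\varepsilon,u,R$ or $w$.

- Remainders contribute $O(R/N)$, and pieces with no heavy edge contribute nothing.
- A piece that is wholly heavy and not fast has $\xi_a\cdot\Delta-t(\text{piece})\le2\varepsilon R$. These contribute at most $C\varepsilon$.
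- Any piece contributes at most $CR$ per unit mass. By Lemma 10(b), fast pieces contribute at most $C\varepsilon+o(1)$.
- Every other piece contains a heavy edge $e$ next to a light edge. For given $e$, such pieces have mass at most $4dw$. They contribute at most
$$CRw\,N^{-d}\sum_{e\text{ heavy}}\phi(e)\ \longrightarrow\ CRw\sum_i\mathbb P(f(0,i)\ge w).$$

The last expression tends to zero as $w\to\infty$, because $f$ is integrable. Letting $N\to\infty$, then $w\to\infty$, then $\varepsilon\to0$ proves (9).

*Step 4: smoothing.* In (9), take $\phi$ to be a translate of a mollifier of radius $s$, and take the supremum over $\xi$. The mollified measures satisfy $h(J^s)\le\Lambda^s$ pointwise. So $\int h(J^s)\le\ell$, while $\operatorname{div}J^s\to\rho\sigma$ in $L^1$ as $s\to0$.

On the torus $J^s$ is admissible. On the cube, compose it with the dilation by $1+3s$ about the centre. This makes it admissible, does not increase $\int h$, and preserves convergence of the divergence. Hence $g_k(\rho)\le\ell$. ∎

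### 4.5. *Proof of Theorems 1 and 4*

Let $g=\sup_kg_k$, a convex nondecreasing function. Proposition 13 gives $\liminf\Gamma_N(\rho)\ge g(\rho)$ a.s., which settles the case $\rho>\rho_0$.

Let $\rho<\rho_0$. Proposition 9, applied at intensity $\rho/\theta$, gives $\Gamma_N(\rho)\le g(\rho/\theta)+2\varepsilon$ w.h.p. Since $g$ is continuous below $\rho_0$, we may let $\theta\uparrow1$ and $\varepsilon\downarrow0$.

To see that $\rho_0>0$, note that $\rho$ times the flow of Lemma 6 with $k=1$ is a uniform flow. For small $\rho$, Lemma 8 with $f=0$ bounds $\Gamma_N(\rho/2)$ by a constant w.h.p. So $g(\rho/2)<\infty$ by Proposition 13.

For part (b), suppose $\mathbb P(\Phi_e(s)>s^{-d})\ge cs^{1/2}$ along a sequence $s\downarrow0$. Fix $0<\varepsilon\le\rho/(2d)$ and put $N=\lfloor\varepsilon/s\rfloor$. In any uniform flow, every vertex has an incident edge with volume at least $\rho/(2dN)\ge s$.

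Choose order $N^d$ pairwise nonadjacent vertices of degree $2d$. Independently, each has $\Phi_e(s)>s^{-d}$ on all its edges with probability at least $c^{2d}s^d$. Since $Ns\to\varepsilon$, at least one does so with probability bounded away from zero. On that event $\Gamma_N(\rho)>(Ns)^{-d}\ge\varepsilon^{-d}$. As $\varepsilon$ can be arbitrarily small, (b) follows. ∎

## 5. Capacities and quadratic costs

### 5.1. *Avoiding a sparse set*

To identify where $g$ is finite, we show that a bounded flow can be moved off a sparse set of expensive edges.

**LEMMA 14.** *Given $\rho,\eta>0$ and $A<\infty$, there are $\delta$ and $K$ such that the following holds for large $N$. Let the bad set be any $\frac12$-sparse set, and let $\mathcal X$ be $\delta$-sparse. If a uniform flow of intensity $\rho$ has volume $f\le A$, then another has volume at most $f1_{\mathcal X^c}+v$, where $v$ is $(\eta,K)$-small.*

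*Proof.* Choose $k$ with $C_0\rho/k\le\eta/2$. Put $\eta'=\eta/(2m)$, and choose $\delta\le\frac12$ with $\delta A\le\eta'/2$. Let $j_a$ be the currents (1) of the given flow. For each $a$ separately, assign capacities
$$|j_a(e)|1_{\{e\notin\mathcal X\}}+\eta'1_{\{e\text{ good}\}}+C\rho n_e^2N^{-1}1_{\{e\text{ bad}\}},$$
with $C$ as in (2). We check that the net flux of $j_a$ across any bond $S$ is at most the capacity of $S$.

If $|S|\ge L$, then by Lemma 5 the edges in $\mathcal X$ carry at most $\delta A|S|$, while the good edges supply extra capacity at least $\eta'|S|/2$. If $|S|<L$, the flux is at most $C\rho|S|^2/N$ by (1) and (2). One good edge then suffices. If there is none, any edge of $S$ suffices, since $|S|\le n_e$.

Every cut is a disjoint union of bonds. The max-flow min-cut theorem therefore gives a current with the divergence of $j_a$ that respects these capacities. Apply Lemma 7(b). ∎

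We also record that uniform flows have $\sum_ef(e)\ge\rho N^d/4$, since the mean distance between vertices is at least $N/4$. So by Lemma 10(a), for bounded weights with $\mathbb P(t_e=0)<p_c$, w.h.p. every uniform flow of intensity $\rho$ satisfies
$$\sum_et_ef(e)\ge a_0\rho N^d/5.\tag{11}$$

### 5.2. *Proof of Theorem 2*

Here $r_e=\infty$, so (P) holds.

(a) Take all costs to be zero. Then $\Gamma_N(\rho)$ is 0 or $\infty$ according to feasibility, and (T) is the stated condition. Theorem 1 gives everything except $\rho_*<\infty$. For that, choose $A$ with $\mathbb P(\operatorname{cap}(e)>A)<p_c$, and apply (11) to $t_e=1_{\{\operatorname{cap}(e)\le A\}}$. For a feasible flow the left side is at most $dAN^d$, so $\rho_*\le5dA/a_0$.

(b) The event $\Phi_e(s)>s^{-d}$ means that $\operatorname{cap}(e)<s$ or $\operatorname{cost}(e)>s^{-d-1}$. So (T) holds. Let $\rho<\rho_*$ and $\theta<1$, and take $\eta$ as in Lemma 8. W.h.p. there is a feasible flow of intensity $\rho$, and its volume is bounded. Apply Lemma 14 with $\mathcal X=\{e:\operatorname{cost}(e)>t\}$, where $t$ is large enough for (S). Lemma 8 then bounds $\Gamma_N(\theta\rho)$ by a constant w.h.p. Hence $\rho_0\ge\rho_*$, and Theorem 1 applies. ∎

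### 5.3. *Proof of Theorem 3*

Spreading traffic evenly over shortest paths gives a uniform flow of intensity $\rho$ with $f\le\rho/4$ [2, Lemma 6].

(a) Condition (T) reads $\mathbb P(c>s^{-4})=o(s^{1/2})$, which is the stated condition. Necessity is Theorem 1(b). For sufficiency, take $1<\rho<4B$. Apply Lemma 14 to the flow above with $\mathcal X=\{e:c(e)>t\}$, and then Lemma 8. This gives $\rho_0\ge\rho>1$.

(b) Some edge at the origin carries volume at least $1/(4N)$, which gives the second assertion. Suppose now that
$$\mathbb E\min(c_1,\dots,c_4)=\int_0^\infty\mathbb P(c>s)^4\,ds<\infty.$$
Then $\mathbb P(c>s)=o(s^{-1/4})$, so (a) applies. It remains to prove uniform integrability.

Put $\eta=\min(1,\frac12(B-\frac14))$, and take $\delta$ from Lemma 14 with $\rho=1$ and $A=\frac14$. Let $\mathcal B$ be any $\delta$-sparse set, and use it both as the bad set and as $\mathcal X$. We get a uniform flow with volume at most $\frac14+\eta$ on good edges and $O(L^2/N)$ on bad edges.

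Divert all the traffic on each bad edge $e$ along that one of its four detours whose largest cost factor $Y_e$ is least. For large $N$ all volumes are then at most $\frac14+2\eta\le B$, and
$$\Gamma_N(1)\le C\max_{e\notin\mathcal B}c(e)+CL^4N^{-4}\sum_{e\in\mathcal B}Y_e.\tag{12}$$

Let $\mathcal B_0=\{e:c(e)>t\}$, with $t$ large enough for (S). If $\mathbb P(c>t)=0$, then (12) finishes the proof. Otherwise the $c(e)$ are independent given $\mathcal B_0$, and
$$\mathbb P(c(e)>s\mid\mathcal B_0)\le C\,\mathbb P(c>s)\qquad(s\ge t).$$
So $\mathbb E[Y_e\mid\mathcal B_0]\le C$. Likewise the fourth largest cost factor $Z$ on the torus satisfies $\mathbb E[Z\mid\mathcal B_0]\le CN^8$.

If $\mathcal B_0$ is $\delta$-sparse, use (12) with $\mathcal B=\mathcal B_0$. If not, an event of probability $O(N^2e^{-L})$, let $\mathcal B$ consist of the three most expensive edges. This set is $\delta$-sparse for large $N$. One detour of each edge avoids it, so (12) gives $\Gamma_N(1)\le CZ$. Altogether $\Gamma_N(1)$ is at most a constant plus a nonnegative variable whose mean tends to zero. This proves uniform integrability.

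(c) If $B=\infty$ and $\mathbb P(c=0)\ge\frac12$, then $h\equiv0$ by Lemma 12(a), so $\gamma(\infty)=0$. If $\mathbb P(c=0)<\frac12$, apply (11) with $t_e=\min(1,\sqrt{c(e)})$. The Cauchy–Schwarz inequality gives $\gamma(\infty)\ge a_0^2/50$.

Part (d) needs an approximation lemma. Write $\langle F\rangle=\sum_i\mathbb EF(0,i)$ for a stationary function $F$ on edges.

**LEMMA 15.** *Let $\mathbb Ec<\infty$, and let $j$ be a stationary current with $\langle cj^2\rangle<\infty$. There are bounded stationary currents $j^n$, with the same mean as $j$, such that $\langle c(j^n-j)^2\rangle\to0$.*

*Proof.* Consider the Hilbert space of pairs $(w,y)$, where $w$ is an equivariant function on edges and $y\in\mathbb R^2$, with squared norm $\langle cw^2\rangle+|y|^2$. It suffices to show that $(j,\mathbb Ej)$ lies in the closure of the pairs $(j',\mathbb Ej')$ with $j'$ a bounded stationary current. The means can then be corrected by adding small constant currents.

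Let $(w,y)$ be orthogonal to all those pairs, and put $F(x,i)=c(x,i)w(x,i)+y_i$. Then $F$ and $Fj$ are integrable, and $\langle Fj'\rangle=0$ for all bounded stationary currents $j'$. We must show $\langle Fj\rangle=0$.

Constant currents show that $F$ has mean zero. Bounded stationary combinations of circulations around unit squares show that $F=\nabla\chi$, for some $\chi$ with $\chi(0)=0$. Summing $F$ along two coordinate segments and using the ergodic theorem gives $\mathbb E|\chi(x)|=o(|x|)$.

Let $\chi_n$ be $\chi$ truncated at $\pm\varepsilon n$. Let $\phi$ be smooth and compactly supported, with integral 1. Since $\operatorname{div}j=0$,
$$0=n^{-2}\,\mathbb E\sum_ej(e)\,\nabla\big(\phi(\cdot/n)\chi_n\big)(e).$$
Expand the gradient of the product. The term with $\nabla\phi$ is $O(\varepsilon)$, since $j$ is integrable. In the other term, $|\nabla\chi_n|\le|F|$, and $\nabla\chi_n(e)=F(e)$ with probability tending to 1, uniformly on the support of $\phi(\cdot/n)$. As $Fj$ is integrable, this term tends to $\langle Fj\rangle$. Let $\varepsilon\to0$. ∎

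(d) Write $h^B$ for the function $h$ of the model with bound $B$. Constant currents give $h^B(q)\le\mathbb Ec\,|q|_1^2$ when $B\ge|q|_1$. Lemma 15, applied to each commodity, gives $h^B\downarrow h^\infty$ pointwise.

For $B\ge1$ the variables $b_e$ do not depend on $B$. So Proposition 9 at intensity $1/\theta$ holds with the same $k$ and $\zeta$ for all $B\geq1$. By Theorem 4 and quadratic scaling, choose $J$ satisfying its divergence condition with $\int h^\infty(J)\le\theta^{-2}\gamma(\infty)+\varepsilon$. Dominated convergence gives
$$\limsup_{B\to\infty}\gamma(B)\le\lim_{B\to\infty}\int h^B(J)+\varepsilon\le\theta^{-2}\gamma(\infty)+2\varepsilon.$$
Since $\gamma(B)\ge\gamma(\infty)$, the first assertion follows.

Finally let $c$ be bounded. By definition, $c_{M,B}$ is the infimum, over a class of finite measures $Q$ that does not depend on $B$, of the expected least cost of routing $Q$ across an $M\times M$ square with volumes at most $B$. After loop erasure no volume exceeds the mass of $Q$. Hence $c_{M,\infty}=\inf_{B<\infty}c_{M,B}$.

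For finite $B$, Proposition 17 and Theorem 2 of [2] state that $\gamma(B)\le M^{-2}c_{M,B}$ and $M^{-2}c_{M,B}\to\gamma(B)$. Therefore
$$\gamma(\infty)\le M^{-2}c_{M,\infty}\le M^{-2}c_{M,B}\to\gamma(B)\qquad(M\to\infty).$$
Let $B\to\infty$. ∎

## 6. Discussion

1. The natural final form of Theorem 1 would omit (P). We have not proved this when $d\ge3$ and $\mathbb P(r_e<\infty)=p_c$ exactly. The upper bound holds there, and (P) enters only through Lemma 12. What is missing is control of large volumes carried by critical clusters.

2. The exponent $\frac12$ in (T) does not depend on the dimension. There are $N^d$ vertices, each with $2d$ edges, and each must emit volume of order $1/N$. So the relevant condition is $N^d\,\mathbb P(b_e<1/N)^{2d}\to0$. Theorem 1 says that, under (P), these single vertices are the only obstruction to a law of large numbers.

3. Comment 4 of [2] gives $\mathbb Ec^{1/4}<\infty$ as necessary for a finite mean. The exact condition, in Theorem 3(b), is slightly weaker. For example, it holds when $\mathbb P(c>t)\sim t^{-1/4}/\log t$.

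4. We make no assertion at $\rho=\rho_0$ and obtain no rate of convergence. The lower bound holds almost surely, but the upper bound is proved only in probability. The tail of the optimal volumes, conjectured in [2, (59)], is not addressed.

## References

[1] Aizenman, M. and Burchard, A. (1999). Hölder regularity and dimension bounds for random curves. *Duke Math. J.* **99** 419–453.

[2] Aldous, D. (2007). Optimal flow through the disordered lattice. *Ann. Probab.* **35** 397–438.

[3] Aldous, D., McDiarmid, C. and Scott, A. (2009). Uniform multicommodity flow through the complete graph with random edge-capacities. *Oper. Res. Lett.* **37** 299–302.

[4] van den Berg, J. and Kesten, H. (1985). Inequalities with applications to percolation and reliability. *J. Appl. Probab.* **22** 556–569.

[5] Bollobás, B. and Leader, I. (1991). Edge-isoperimetric inequalities in the grid. *Combinatorica* **11** 299–314.

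[6] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[7] Carlier, G., Jimenez, C. and Santambrogio, F. Optimal transportation with traffic congestion and Wardrop equilibria. arXiv:math/0612719.

[8] Cerf, R. and Théret, M. (2016). Weak shape theorem for first passage percolation with infinite passage times. *Ann. Inst. H. Poincaré Probab. Statist.* **52** 1351–1381.

[9] Cox, J. T. and Durrett, R. (1981). Some limit theorems for percolation processes with necessary and sufficient conditions. *Ann. Probab.* **9** 583–603.

[10] Duerinckx, M. and Gloria, A. Stochastic homogenization of nonconvex unbounded integral functionals with convex growth. arXiv:1507.05000.

[11] Franceschetti, M., Dousse, O., Tse, D. and Thiran, P. (2007). Closing the gap in the capacity of wireless networks via percolation theory. *IEEE Trans. Inform. Theory* **53** 1009–1018.

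[12] Garet, O., Marchand, R., Procaccia, E. B. and Théret, M. (2017). Continuity of the time and isoperimetric constants in supercritical percolation. *Electron. J. Probab.* **22**. arXiv:1512.00742.

[13] Gladbach, P., Maas, J. and Portinale, L. Stochastic homogenisation of nonlinear minimum-cost flow problems. arXiv:2412.05217.

[14] Hatchi, R. Wardrop equilibria: rigorous derivation of continuous limits from general networks models. arXiv:1506.08960.

[15] Jikov, V. V., Kozlov, S. M. and Oleinik, O. A. (1994). *Homogenization of Differential Operators and Integral Functionals*. Springer.

[16] Kesten, H. (1986). Aspects of first passage percolation. *Lecture Notes in Math.* **1180** 125–264. Springer.

[17] Krishnan, A. (2016). Variational formula for the time constant of first-passage percolation. *Comm. Pure Appl. Math.* **69** 1984–2012.

[18] McDiarmid, C., Scott, A. and Withers, P. Uniform multicommodity flow in the hypercube with random edge capacities. arXiv:1406.4433.

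[19] Timár, Á. (2013). Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* **141** 475–480.
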